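\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert#1\Bigr\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fl}{fl}

\begin{document}

\title[Almost $\cR$-Sectorial Operators]{Almost $\cR$-Sectorial Operators:
Counterexamples on $L_p$ and a Characterization of Hilbert Spaces}
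\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on the gap between $\cR$-sectoriality and almost
$\cR$-sectoriality. First, every infinite-dimensional $L_p$-space with
$p\in[1,\infty)\setminus\{2\}$ carries an almost $\cR$-sectorial operator of
angle zero which is not $\cR$-sectorial. Such operators were known on closed
subspaces of $L_p$. Second, if the two notions coincide on a Banach space, then
each of its unconditional decompositions is an $\ell_2$-sum. Hence, on a space
with an unconditional basis or on an order continuous Banach lattice, they
coincide if and only if the space is isomorphic to a Hilbert space. This
strengthens the Kalton--Lancien theorem on maximal regularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a sectorial operator on a complex Banach space $X$. Outside a
suitable sector $\Sigma_\omega$ both sets
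\[
 \{\lambda R(\lambda,A):\lambda\notin\overline{\Sigma_\omega}\}
 \qquad\text{and}\qquad
 \{\lambda AR(\lambda,A)^2:\lambda\notin\overline{\Sigma_\omega}\}
\]
are bounded. One calls $A$ \emph{$\cR$-sectorial} if the first set is
$\cR$-bounded, and \emph{almost $\cR$-sectorial} if the second one is. On
UMD-spaces the first property, with an angle less than $\pi/2$, characterizes
maximal regularity \cite{Wei01}. The second, weaker property was introduced by
N.~Kalton, P.~Kunstmann and L.~Weis \cite{KKW06}, who showed that it suffices
for several central results on the $H^\infty$-calculus.

Sectorial operators which are not $\cR$-sectorial exist on every space with an
unconditional basis that is not isomorphic to $\ell_2$, by the work of
N.~Kalton and G.~Lancien \cite{KL00,KL02}. Explicit examples are due to
S.~Fackler \cite{Fac14,Fac16}; see also \cite{ALM19}. An operator that
separates $\cR$-sectoriality from almost $\cR$-sectoriality was found only much
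later by N.~Kalton, E.~Lorist and L.~Weis \cite[Section~6.3]{KLW23}. It acts on
a space constructed for this purpose, which can be taken to be a closed
subspace of $L_p$. To our knowledge it has remained open whether the two
notions differ on $L_p$ itself, where most applications take place. We answer
this question and determine all spaces with an unconditional basis on which the
notions agree.

Our first main result (Theorem~\ref{thm:lp}) gives an almost $\cR$-sectorial
operator of angle zero which is not $\cR$-sectorial on every Banach space with
a complemented copy of $c_0$ or of $\ell_p$ for some
$p\in[1,\infty)\setminus\{2\}$. In particular, for these $p$ there is a bounded
analytic semigroup on $L_p$ for which $\{tAe^{-tA}:t>0\}$ is $\cR$-bounded,
whereas $\{e^{-tA}:t>0\}$ is not. For $p>1$, Weis' theorem characterizes
maximal regularity by the $\cR$-boundedness of these two sets. Thus the
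condition on the second set cannot be weakened to boundedness. The same holds
for the discrete characterization of S.~Blunck \cite{Blu01}.

Our second main result (Theorem~\ref{thm:main}) says that such an operator
exists as soon as $X$ has one unconditional Schauder decomposition which is not
an $\ell_2$-sum. Consequently, the Hilbert space characterizations of Kalton
and Lancien remain true if one asks for maximal regularity only for almost
$\cR$-sectorial operators (Corollary~\ref{cor:hilbert}).

As in \cite{KL00,Fac14,Fac16}, we couple two non-equivalent sequences by a
triangular perturbation of an unconditional decomposition. If a coupling joins
two single coordinates, it is visible in a single spectral projection, and then
almost $\cR$-sectoriality fails together with $\cR$-sectoriality. We therefore
spread both ends of each coupling over many spectral scales. Each spectral
projection then sees only a small piece, while a partial sum of these
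projections still sees the whole coupling. Spreading one vector over many basis
vectors is a classical device in the theory of biorthogonal systems, compare
\cite{OP75}. In a general space the non-equivalent sequences need not be spread
out to begin with. We overcome this with Krivine's theorem and an absorption
argument.

\section{Almost $\cR$-Sectorial Operators and Schauder Decompositions}

We start by fixing the terminology and by reducing the problem to one on
Schauder decompositions. Let $(r_i)_{i\in\IN}$ be the Rademacher functions. We
write $\IE$ for the integral over $[0,1]$ and $\norm{\cdot}_{L_p}$ for the norm
of scalar or $X$-valued functions on $[0,1]$.

\begin{definition}[$\cR$-Boundedness]
A set $\cT\subset\mathcal{B}(X)$ is \emph{$\cR$-bounded} if there is a constant
$C$ with
\[
 \Norm{\sum_{i}r_iT_ix_i}_{L_2}\le C\Norm{\sum_{i}r_ix_i}_{L_2}
\]
for all finite sequences $(T_i)$ in $\cT$ and $(x_i)$ in $X$, repetitions being
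allowed. The least such constant is denoted by $\cR(\cT)$.
\end{definition}

We use the following standard facts, for which we refer to
\cite[Chapters~6 and~8]{HNVW17}. Sums and products of two $\cR$-bounded sets
are $\cR$-bounded, and $\cR(\bigcup_j\cT_j)\le\sum_j\cR(\cT_j)$. The strong
closure of the absolutely convex hull of $\cT$ has $\cR$-bound at most
$2\cR(\cT)$. By the inequalities of Khintchine and Kahane, for
$p\in[1,\infty)$ the $L_p$- and $L_2$-norms of Rademacher sums are equivalent
with constants depending only on $p$.

\begin{definition}[(Almost) $\cR$-Sectorial Operator]
Let $\Sigma_\omega=\{z\ne0:\abs{\arg z}<\omega\}$. A closed densely defined
operator $A$ is \emph{sectorial} if for some $\omega\in(0,\pi)$ one has
$\sigma(A)\subset\overline{\Sigma_\omega}$ and the set
$\{\lambda R(\lambda,A):\lambda\notin\overline{\Sigma_\omega}\}$ is bounded.
The infimum of these angles is $\omega(A)$. If this set is $\cR$-bounded for
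some $\omega\in(\omega(A),\pi)$, then $A$ is \emph{$\cR$-sectorial}. If
$\{\lambda AR(\lambda,A)^2:\lambda\notin\overline{\Sigma_\omega}\}$ is
$\cR$-bounded for some $\omega\in(\omega(A),\pi)$, then $A$ is \emph{almost
$\cR$-sectorial}, and the infimum of these angles is $\widetilde\omega_R(A)$.
\end{definition}

A \emph{Schauder decomposition} of $X$ is a sequence $(P_n)_{n\in\IN}$ of
non-zero bounded projections with $P_nP_m=0$ for $n\ne m$ whose partial sums
$S_n=P_1+\dots+P_n$ converge strongly to the identity. For every scalar
sequence $(\gamma_n)$ of bounded variation the \emph{Schauder multiplier}
$\sum_n\gamma_nP_n$ converges strongly, and summation by parts bounds its norm
by $\sup_n\norm{S_n}\,(\sup_n\abs{\gamma_n}+\sum_n\abs{\gamma_{n+1}-\gamma_n})$.
Moreover, the operator
\begin{equation}\label{eq:A}
 Ax=\sum_{n=1}^\infty2^nP_nx,
\end{equation}
defined for all $x$ for which the series converges, is invertible and sectorial
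with $\omega(A)=0$. Its resolvent and the semigroup generated by $-A$ are the
multipliers with the symbols $(\lambda-2^n)^{-1}$ and $e^{-t2^n}$, see
\cite{BC91,Ven93}.

\begin{definition}[Separating Decomposition]
We call a Schauder decomposition \emph{separating} if $\{P_n:n\in\IN\}$ is
$\cR$-bounded and $\{S_n:n\in\IN\}$ is not.
\end{definition}

If $Q$ is a bounded projection on $X$ and $(P_n)$ is a separating decomposition
of $QX$, then $I-Q,P_1Q,P_2Q,\dots$ is a separating decomposition of $X$ (omit
$I-Q$ if it is zero). The reduction to separating decompositions also underlies
\cite[Chapter~6]{KLW23}. We include the short proof.

\begin{proposition}\label{prop:reduction}
Let $(P_n)$ be a separating decomposition of $X$ and let $A$ be given by
\eqref{eq:A}.
\begin{enumerate}
\item[(a)] $A$ is almost $\cR$-sectorial with $\widetilde\omega_R(A)=0$, and
$\{tAe^{-tA}:t>0\}$ is $\cR$-bounded.
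\item[(b)] $A$ is not $\cR$-sectorial, $\{e^{-tA}:t>0\}$ is not $\cR$-bounded,
and $-A$ does not have maximal regularity.
\item[(c)] The operator $T=\sum_n(1-2^{-n})P_n$ is power bounded and
$\{kT^k(I-T):k\in\IN\}$ is $\cR$-bounded, but $\{T^k:k\in\IN\}$ is not
$\cR$-bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\{P_n\}$ is $\cR$-bounded, so is every set of multipliers whose symbols
are bounded in $\ell_1$.

(a) Let $\omega\in(0,\pi)$. There is $c>0$ with
$\abs{\lambda-s}\ge c(\abs{\lambda}+s)$ for all $s>0$ and
$\lambda\notin\overline{\Sigma_\omega}$. Hence
\[
 \sum_n\frac{\abs{\lambda}2^n}{\abs{\lambda-2^n}^2}
 \le c^{-2}\sum_n\min\Bigl(\frac{\abs{\lambda}}{2^n},
 \frac{2^n}{\abs{\lambda}}\Bigr)\le4c^{-2}.
\]
Similarly, $\sum_{n\in\mathbb{Z}}t2^ne^{-t2^n}$ is bounded uniformly in $t>0$.

(b) The $n$-th entries of the symbols of $S_m-2^m(2^m+A)^{-1}$ and of
$S_m-e^{-2^{-m}A}$ are at most $2^{-\abs{n-m}}$ in modulus. Both differences
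therefore form $\cR$-bounded sets. As $\{S_m\}$ is not $\cR$-bounded, neither
$\{t(t+A)^{-1}:t>0\}$ nor $\{e^{-tA}:t>0\}$ is. Finally, for an exponentially
stable analytic semigroup, maximal regularity implies $\cR$-sectoriality on
every Banach space \cite{CP01,Wei01}.

(c) The symbol of $T^k$ is monotone with values in $[0,1]$, so $T$ is power
bounded. The symbol of $kT^k(I-T)$ is dominated by $k2^{-n}e^{-k2^{-n}}$, and
that of $T^{2^m}-(I-S_m)$ by $2^{-\abs{n-m}}$. Now argue as in (a) and (b).
\end{proof}

\section{Counterexamples on $L_p$}

In this section we develop the basic construction and apply it to the classical
sequence spaces. Let $(D_n)_{n\in\IN}$ be an unconditional Schauder
decomposition of $X$. After an equivalent renorming we may and do assume that
\begin{equation}\label{eq:unc}
 \Norm{\sum_n\alpha_nD_nx}\le\sup_n\abs{\alpha_n}\,\norm{x}
 \qquad(x\in X,\ \alpha\in\ell_\infty).
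\end{equation}
For $E\subset\IN$ put $D_E=\sum_{n\in E}D_n$. The \emph{support} of a vector
$v$ or of a functional $\varphi$ is the set of all $n$ with $D_nv\ne0$ or
$D_n^*\varphi\ne0$, respectively. We write $\varphi\otimes v$ for the operator
$x\mapsto\varphi(x)v$. Recall that
\begin{equation}\label{eq:diag}
 \cR\{D_n:n\in\IN\}\le1.
\end{equation}
Indeed, $\sum_ir_iD_{n(i)}x_i$ is the average of
$(\sum_n\varepsilon_nD_n)(\sum_i\varepsilon_{n(i)}r_ix_i)$ over all choices of
signs $(\varepsilon_n)$, and each of these functions has the same $L_2$-norm as
$\sum_ir_ix_i$.

The following quantity is small when a vector is spread over many coordinates.

\begin{definition}[Flatness]
For finitely supported $v\in X$ and $\varphi\in X^*$ let
\[
 \fl(v)=\sup_{\norm{\alpha}_2\le1}\Norm{\sum_n\alpha_nD_nv},\qquad
 \fl(\varphi)=\sup_{\norm{\alpha}_2\le1}\Norm{\sum_n\alpha_nD_n^*\varphi}.
\]
\end{definition}

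If $y_1,\dots,y_m$ are disjointly and finitely supported vectors, or
functionals, then \eqref{eq:unc} gives
\begin{equation}\label{eq:flatblocks}
 \fl(y_1+\dots+y_m)\le\sup_{\norm{\beta}_2\le1}\Norm{\sum_{l=1}^m\beta_ly_l}.
\end{equation}
To see this, let $\beta_l$ be the $\ell_2$-norm of $\alpha$ on $\supp y_l$.

\begin{lemma}\label{lem:flat}
Let $T=\varphi\otimes v$. If $v$ is finitely supported, then
$\cR\{D_nT:n\in\IN\}\le\fl(v)\norm{\varphi}$. If $\varphi$ is finitely
supported, then $\cR\{TD_n:n\in\IN\}\le\fl(\varphi)\norm{v}$.
\end{lemma}

\begin{proof}
Let $z=\sum_ir_ix_i$ be a finite sum and let $n(i)\in\IN$. With
$\eta_n=\sum_{i:n(i)=n}r_i\varphi(x_i)$ one has
$\sum_ir_iD_{n(i)}Tx_i=\sum_n\eta_nD_nv$. The squared $L_2$-norm of this
function is at most
\[
 \fl(v)^2\sum_n\IE\abs{\eta_n}^2=\fl(v)^2\,\IE\abs{\varphi(z)}^2
 \le\fl(v)^2\norm{\varphi}^2\norm{z}_{L_2}^2.
\]
For the second assertion note that
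$\sum_n\abs{\varphi(D_nx)}^2\le\fl(\varphi)^2\norm{x}^2$ for all $x\in X$.
Therefore
\begin{align*}
 \Norm{\sum_ir_iTD_{n(i)}x_i}_{L_2}^2
 &=\norm{v}^2\sum_i\abs{\varphi(D_{n(i)}x_i)}^2\\
 &\le\norm{v}^2\sum_n\IE\abs{\varphi(D_nz)}^2
 \le\norm{v}^2\fl(\varphi)^2\norm{z}_{L_2}^2.\qedhere
\end{align*}
\end{proof}

By a \emph{system of couplings} we mean a finite or countable family
$\cT=(T_j)$ of operators $T_j=\varphi_j\otimes v_j$ such that the supports of
all the $\varphi_j$ and all the $v_j$ are finite, non-empty and pairwise
disjoint. We call the operators $D_nT_j$ its \emph{rows} and the operators
$T_jD_n$ its \emph{columns}. Let $\rho(\cT)$ be the $\cR$-bound of the set of
all rows and columns.

\begin{proposition}\label{prop:coupling}
Let $\cT=(T_j)$ be a system of couplings with
\[
 \sup_j\norm{T_j}<\infty,\qquad\rho(\cT)<\infty,\qquad
 \sup_{J\text{ finite}}\Norm{\sum_{j\in J}T_j}=\infty.
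\]
Then $X$ has a separating decomposition.
\end{proposition}

\begin{proof}
Let $E_j=\supp\varphi_j$, $F_j=\supp v_j$ and $B_j=E_j\cup F_j$. Since $(D_n)$
is unconditional, we may reorder it in such a way that every $B_j$ is an
interval in which $E_j$ precedes $F_j$. One has $T_j^2=0$ and $T_jD_nT_j=0$ for
all $n$. For $n\in B_j$ put
\[
 P_n=(I+T_j)D_n(I+T_j)^{-1}=D_n+T_jD_n-D_nT_j,
\]
and put $P_n=D_n$ for all remaining $n$. These are non-zero projections. As
$P_n=D_{B_j}P_nD_{B_j}$ for $n\in B_j$, one has $P_nP_m=0$ for all $n\ne m$.
Further, $\sum_{n\in B_j}P_n=D_{B_j}$. Thus
\begin{equation}\label{eq:partial}
 S_n=D_{[1,n]}+T_jD_{[1,n]}-D_{[1,n]}T_j\qquad(n\in B_j),
\end{equation}
and $S_n=D_{[1,n]}$ for the remaining $n$. The $S_n$ are uniformly bounded, and
for finitely supported $x$ one has $S_nx=x$ for all large $n$. So $(P_n)$ is a
Schauder decomposition. By \eqref{eq:diag},
$\cR\{P_n:n\in\IN\}\le1+2\rho(\cT)$.

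Assume that $\{S_n\}$ is $\cR$-bounded with constant $M$. Let $x\in X$, let $J$
be finite, and put $n_j=\max E_j$. By \eqref{eq:partial},
$S_{n_j}D_{E_j}x=D_{E_j}x+T_jx$. All vectors $D_{E_j}x$ and $T_jx$ are
disjointly supported. Hence \eqref{eq:unc} yields
\[
 \Norm{\sum_{j\in J}T_jx}\le\Norm{\sum_{j\in J}r_jS_{n_j}D_{E_j}x}_{L_2}
 \le M\Norm{\sum_{j\in J}r_jD_{E_j}x}_{L_2}\le M\norm{x}.
\]
This contradicts the last assumption.
\end{proof}

If $(D_n)$ comes from a basis and all $E_j$ and $F_j$ are singletons, this is
the kind of perturbed basis used in \cite{Fac14,Fac16}. In that case each $T_j$
is one of its own rows, and the three assumptions cannot hold together. With
flat couplings they can. This gives our first main result.

\begin{theorem}\label{thm:lp}
Let $X$ contain a complemented subspace isomorphic to $c_0$ or to $\ell_p$ for
some $p\in[1,\infty)\setminus\{2\}$. Then $X$ has a separating decomposition.
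In particular, on every infinite-dimensional $L_p$-space with
$p\in[1,\infty)\setminus\{2\}$ there is an invertible almost $\cR$-sectorial
operator $A$ with $\widetilde\omega_R(A)=0$ which is not $\cR$-sectorial.
\end{theorem}

\begin{proof}
It suffices to treat $\ell_p$ and $c_0$. The last assertion then follows from
Proposition~\ref{prop:reduction}, as $\ell_p$ is complemented in every
infinite-dimensional $L_p$-space. In each case $(D_n)$ denotes the coordinate
projections.

\emph{The case $p\in(1,\infty)\setminus\{2\}$.} By a theorem of Pe\l czy\'nski
\cite{Pel60}, $\ell_p$ is isomorphic to
$X_p=(\bigoplus_{d=1}^\infty\ell_2^d)_{\ell_p}$. For every $N\in\IN$ choose
$N+1$ summands of dimension at least $N^7$, using no summand twice. For
$j=1,\dots,N$ let $G_{N,j}$ be a set of $N^6$ coordinates in the $j$-th chosen
summand. Let $H_{N,1},\dots,H_{N,N}$ be disjoint sets of $N^6$ coordinates in
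the last one. Put
\[
 g_{N,j}=N^{-3}\one_{G_{N,j}},\qquad h_{N,j}=N^{-3}\one_{H_{N,j}}.
\]
Both as vectors and as functionals, these have norm $1$ and flatness $N^{-3}$.
The sequences $(g_{N,j})_{j\le N}$ and $(h_{N,j})_{j\le N}$ in $X_p$ are
isometrically equivalent to the unit vector bases of $\ell_p^N$ and $\ell_2^N$,
respectively. Let
\[
 T_{N,j}=\begin{cases}g_{N,j}\otimes h_{N,j}&\text{if }p>2,\\
 h_{N,j}\otimes g_{N,j}&\text{if }p<2.\end{cases}
\]
These operators have norm one and form a system of couplings $\cT$. By
Lemma~\ref{lem:flat}, $\rho(\cT)\le\sum_N2N\cdot N^{-3}<\infty$. Testing on
$\sum_jg_{N,j}$ for $p>2$ and on $\sum_jh_{N,j}$ for $p<2$, we obtain
\[
 \Norm{\sum_{j=1}^NT_{N,j}}\ge N^{\abs{1/2-1/p}}.
\]
So Proposition~\ref{prop:coupling} applies.

\emph{The case $\ell_1$.} We spread out the difference basis. Split $\IN$ into
consecutive intervals $B_1,B_2,\dots$ with $\abs{B_k}=4^k$. Let
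$u_k=4^{-k}\one_{B_k}$, $u_0=0$ and
$\tau_k(x)=\sum_{l\ge k}\sum_{n\in B_l}x_n$. For $n\in B_k$ put
\[
 f_n=e_n-u_{k-1},\qquad f_n^*=e_n^*+4^{-k}\tau_{k+1}.
\]
For $n\in B_k$ and $m\in B_l$ one has
\[
 f_n^*(f_m)=\delta_{nm}
 +4^{-k}\bigl(-\one_{l=k+1}+\one_{l\ge k+1}-\one_{l\ge k+2}\bigr)=\delta_{nm}.
\]
Let $P_n=f_n^*\otimes f_n$ and $n_k=\max B_k$. Then
$\sum_{n\in B_k}P_nx=D_{B_k}x+\tau_{k+1}(x)u_k-\tau_k(x)u_{k-1}$, and so
\begin{equation}\label{eq:l1}
 S_{n_k}x=D_{[1,n_k]}x+\tau_{k+1}(x)u_k\to x.
\end{equation}
Moreover, $\sum_{n\in B_k}\norm{P_nx}\le2\sum_{l\ge k}\norm{D_{B_l}x}\to0$.
Hence $(P_n)$ is a Schauder decomposition. The operator $W$ given by $We_n=f_n$
has norm at most $2$ on $\ell_1$, and
\[
 P_n=W\bigl(D_n+D_n(\tau_{k+1}\otimes u_k)\bigr)\qquad(n\in B_k).
\]
Since $\fl(u_k)=2^{-k}$, Lemma~\ref{lem:flat} and \eqref{eq:diag} give
$\cR\{P_n:n\in\IN\}\le4$. On the other hand, let $m\in B_{N+1}$. By
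\eqref{eq:l1}, $S_{n_k}e_m=u_k$ for $k\le N$. Thus
$\sum_{k\le N}r_kS_{n_k}e_m$ has $L_2$-norm $N$, whereas $\sum_{k\le N}r_ke_m$
has $L_2$-norm $\sqrt N$.

\emph{The case $c_0$.} We spread out the summing basis. Keep $B_k$ and $n_k$.
Let $s_k=\one_{[1,n_k]}$, $s_0=0$ and $\mu_k(x)=4^{-k}\sum_{n\in B_k}x_n$. For
$n\in B_k$ put
\[
 f_n=e_n+4^{-k}s_{k-1},\qquad f_n^*=e_n^*-\mu_{k+1}.
\]
For $n\in B_k$ and $m\in B_l$ one has
\[
 f_m^*(f_n)=\delta_{nm}
 +4^{-k}\bigl(\one_{l\le k-1}-\one_{l=k-1}-\one_{l\le k-2}\bigr)=\delta_{nm}.
\]
With $P_n=f_n^*\otimes f_n$ we get
$\sum_{n\in B_k}P_nx=D_{B_k}x+\mu_k(x)s_{k-1}-\mu_{k+1}(x)s_k$, and so
\[
 S_{n_k}x=D_{[1,n_k]}x-\mu_{k+1}(x)s_k\to x.
\]
The sum of the $P_nx$ over any subset of $B_k$ has norm at most
$\max_{n\in B_k}\abs{f_n^*(x)}$, which tends to zero. Hence $(P_n)$ is a
Schauder decomposition. The operator $Vx=(f_n^*(x))_{n\in\IN}$ has norm at most
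$2$ on $c_0$, and
\[
 P_n=\bigl(D_n+(\mu_k\otimes s_{k-1})D_n\bigr)V\qquad(n\in B_k).
\]
Since $\fl(\mu_k)=2^{-k}$, we again have $\cR\{P_n:n\in\IN\}\le4$. Finally,
$S_{n_k}\one_{B_{k+1}}=-s_k$. The sum $\sum_{k\le N}r_k\one_{B_{k+1}}$ has norm
one, whereas the first coordinate of $\sum_{k\le N}r_ks_k$ has $L_2$-norm
$\sqrt N$.
\end{proof}

\begin{remark}
For the decomposition of Proposition~\ref{prop:coupling} one has
\[
 e^{-tA}=\sum_ne^{-t2^n}D_n+\sum_j\sum_{n\in E_j}\sum_{m\in F_j}
 \bigl(e^{-t2^n}-e^{-t2^m}\bigr)D_mT_jD_n.
\]
The scalar coefficients are non-negative because $E_j$ precedes $F_j$. So the
semigroup constructed on the UMD-lattice $X_p$ is positive for the coordinate
order of $X_p$, as are the examples of \cite{Fac16} on $\ell_p(\ell_q)$.
\end{remark}

\section{A Characterization of Hilbert Spaces}

We now turn to an arbitrary space $X$ with an unconditional decomposition
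$(D_n)$ satisfying \eqref{eq:unc}. The first step is a quantitative form of
Proposition~\ref{prop:coupling}.

\begin{lemma}\label{lem:uniform}
Suppose that $X$ has no separating decomposition. Then there are $C\ge1$ and
$n_0\in\IN$ such that every finite system of couplings $\cT=(T_j)$ with all
supports in $[n_0,\infty)$ satisfies
\begin{equation}\label{eq:uniform}
 \Norm{\sum_jT_j}\le C\Bigl(\max_j\norm{T_j}+\rho(\cT)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise one can choose finite systems $\cT_1,\cT_2,\dots$, each supported to
the right of its predecessors, such that $\cT_k$ violates \eqref{eq:uniform}
with $C=4^k$. Multiply $\cT_k$ by a scalar so that the bracket in
\eqref{eq:uniform} equals $2^{-k}$. Then the sum of the operators in $\cT_k$
has norm at least $2^k$, and Proposition~\ref{prop:coupling} applies to the
union of the $\cT_k$.
\end{proof}

We need two elementary observations. The first produces flat vectors. The
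second groups a sequence into pieces on which it is nearly constant.

\begin{lemma}\label{lem:existflat}
Let $(y_n)_{n\ge n_0}$ be vectors, or functionals, of norm one with
$\supp y_n=\{n\}$. Suppose that the sums $\sum_{n\in E}y_n$ over finite sets
$E$ are unbounded. Then the span of the $y_n$ contains disjointly supported
elements $z_1,z_2,\dots$ of norm one with $\fl(z_j)\le2^{-j}$.
\end{lemma}

\begin{proof}
Let $E$ be finite, $M=\norm{\sum_{n\in E}y_n}$ and $z=M^{-1}\sum_{n\in E}y_n$.
If $\norm{\alpha}_2\le1$ and $\delta>0$, then at most $\delta^{-2}$ entries of
$\alpha$ exceed $\delta$ in modulus. By \eqref{eq:unc} this gives
$\fl(z)\le\delta+\delta^{-2}M^{-1}$. One can make $M$ arbitrarily large with
$E$ arbitrarily far to the right, and the claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:group}
Let $a_1,\dots,a_N\in[0,1]$ and $k\in\IN$. There is a possibly empty family
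$\cG$ of disjoint $k$-element subsets of $\{1,\dots,N\}$ such that
\[
 \max_{j\in G}a_j\le2\min_{j\in G}a_j\quad(G\in\cG)
 \qquad\text{and}\qquad\sum_{j\notin\bigcup\cG}a_j\le2k.
\]
\end{lemma}

\begin{proof}
For every $l\ge0$ split $\{j:2^{-l-1}<a_j\le2^{-l}\}$ into sets of size $k$ and
a remainder of size less than $k$. The remainders contribute at most
$k\sum_{l\ge0}2^{-l}$.
\end{proof}

For $p\in[1,\infty)$ let $\theta(p)=\min(1/p,1/2)>0$. H\"older's inequality
gives, for $\beta\in\IC^m$,
\begin{equation}\label{eq:holder}
 m^{-1/p}\norm{\beta}_p\le m^{-\theta(p)}\norm{\beta}_2,\qquad
 m^{-1/p'}\norm{\beta}_2\le m^{-\theta(p')}\norm{\beta}_p,
\end{equation}
where $p>1$ in the second inequality and $p'$ is the conjugate exponent. We can
now prove the second main result.

\begin{theorem}\label{thm:main}
Let $(D_n)_{n\in\IN}$ be an unconditional Schauder decomposition of a Banach
space $X$. If $\norm{x}$ is not equivalent to $(\sum_n\norm{D_nx}^2)^{1/2}$,
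then $X$ has a separating decomposition. In particular, there is an invertible
almost $\cR$-sectorial operator $A$ on $X$ with $\widetilde\omega_R(A)=0$ which
is not $\cR$-sectorial.
\end{theorem}

\begin{proof}
Suppose that $X$ has no separating decomposition, and let $C$ and $n_0$ be as
in Lemma~\ref{lem:uniform}. All vectors and functionals that enter a coupling
below are supported in $[n_0,\infty)$. For each $n$ choose $e_n\in X$ and
$e_n^*\in X^*$ of norm one and with support $\{n\}$ such that $e_n^*(e_n)=1$.

Krivine's theorem \cite{Kri76} says that for some $p\in[1,\infty]$ the unit
vector basis of $\ell_p$ (of $c_0$ if $p=\infty$) is block finitely
representable in $(e_n)$. We fix such a $p$. Given a finite index set $\Gamma$
and $m\in\IN$, we can then find, arbitrarily far to the right, disjointly and
finitely supported unit vectors $w_{\gamma,l}$ ($\gamma\in\Gamma$,
$1\le l\le m$) with
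\[
 \tfrac12\norm{b}_p\le\Norm{\sum_{\gamma,l}b_{\gamma,l}w_{\gamma,l}}
 \le2\norm{b}_p.
\]
By \eqref{eq:unc} this holds for complex coefficients as well. Choose
functionals $w_{\gamma,l}^*$ of norm one, supported in $\supp w_{\gamma,l}$,
with $w_{\gamma,l}^*(w_{\gamma,l})=1$. Put
\begin{equation}\label{eq:averages}
 w_\gamma=m^{-1/p}\sum_{l=1}^mw_{\gamma,l},\qquad
 w_\gamma^*=m^{-1/p'}\sum_{l=1}^mw_{\gamma,l}^*.
\end{equation}
Then $(w_\gamma,w_\gamma^*)$ is a biorthogonal system and
\begin{equation}\label{eq:lpw}
 \tfrac12\norm{b}_p\le\Norm{\sum_\gamma b_\gamma w_\gamma}\le2\norm{b}_p.
\end{equation}
If $p<\infty$, then \eqref{eq:flatblocks} and \eqref{eq:holder} also give
\begin{equation}\label{eq:flw}
 \fl(w_\gamma)\le2m^{-\theta(p)}.
\end{equation}
In each of the following steps the vectors $w_{\gamma,l}$ are placed to the
right of the finitely many vectors or functionals to which they are coupled.

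\smallskip
\emph{Step 1: $p\ne1$.} Assume that $p=1$. We claim that there are disjointly
and finitely supported functionals $\varphi_j$ of norm one and a constant $M$
with
\begin{equation}\label{eq:l1sum}
 \sum_{j=1}^\infty\abs{\varphi_j(x)}\le M\norm{x}\qquad(x\in X).
\end{equation}
If the finite sums of the $e_n^*$ are bounded, take $\varphi_j=e_j^*$.
Otherwise use Lemma~\ref{lem:existflat} to choose $\varphi_j$ with
$\fl(\varphi_j)\le2^{-j}$. For $N\in\IN$ let $\Gamma=\{1,\dots,N\}$ and
$T_j=\varphi_j\otimes w_j$. Then $\norm{T_j}\le2$. By Lemma~\ref{lem:flat} the
columns have $\cR$-bound at most $2$, and the rows have $\cR$-bound at most
$2Nm^{-1/2}$, which is at most $1$ for large $m$. Now \eqref{eq:uniform} and
\eqref{eq:lpw} give \eqref{eq:l1sum} with $M=10C$.

Choose $x_j$ supported in $\supp\varphi_j$ with $\varphi_j(x_j)=1$ and
$\norm{x_j}\le2$. The maps $b\mapsto\sum_jb_jx_j$ and
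$x\mapsto(\varphi_j(x))_j$ factor the identity of $\ell_1$ through $X$. So $X$
contains a complemented copy of $\ell_1$, contrary to Theorem~\ref{thm:lp}.

\smallskip
\emph{Step 2: $p\ne\infty$.} Assume that $p=\infty$. We claim that there are
disjointly and finitely supported unit vectors $v_j$ with
$\sup_N\norm{\sum_{j\le N}v_j}<\infty$. If the finite sums of the $e_n$ are
bounded, take $v_j=e_j$. Otherwise choose $v_j$ with $\fl(v_j)\le2^{-j}$. For
$N\in\IN$ let $\Gamma=\{1,\dots,N\}$ and $T_j=w_j^*\otimes v_j$. Here
$\norm{w_j^*}\le1$, and $\fl(w_j^*)\le m^{-1/2}$ by \eqref{eq:flatblocks}. So
the rows have $\cR$-bound at most $1$, and for large $m$ the same holds for the
columns. Applying \eqref{eq:uniform} to the vector $\sum_{j\le N}w_j$, which
has norm at most $2$, we get $\norm{\sum_{j\le N}v_j}\le6C$.

Choose $v_j^*$ of norm one, supported in $\supp v_j$, with $v_j^*(v_j)=1$. Then
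$v_j^*(x)\to0$ for every $x\in X$. The maps $b\mapsto\sum_jb_jv_j$ and
$x\mapsto(v_j^*(x))_j$ factor the identity of $c_0$ through $X$, again contrary
to Theorem~\ref{thm:lp}.

\smallskip
From now on $p\in(1,\infty)$. The letter $c$ denotes constants which depend
only on $p$ and may change from line to line.

\smallskip
\emph{Step 3: a lower $\ell_p$-estimate.} We show that there is a constant
$C_1$ such that
\begin{equation}\label{eq:lower}
 \Bigl(\sum_{j=1}^N\abs{\psi_j(x)}^p\Bigr)^{1/p}\le C_1\norm{x}\qquad(x\in X)
\end{equation}
whenever $\psi_1,\dots,\psi_N$ are functionals of norm one with disjoint finite
supports in $[n_0,\infty)$. Fix such functionals and let $K<\infty$ be the best
constant in \eqref{eq:lower} for them. Choose a unit vector $x$ for which the
left-hand side is at least $K/2$. Multiplying the $\psi_j$ by unimodular
scalars, we may assume that $a_j=\psi_j(x)\in[0,1]$. Let $k\in\IN$ and let
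$\cG$ be given by Lemma~\ref{lem:group}. If $\cG$ is empty, then $K\le4k$.
Otherwise take $\Gamma=\cG$ in \eqref{eq:averages} and put
\[
 \varphi_G=k^{-1/p'}\sum_{j\in G}\psi_j,\qquad T_G=\varphi_G\otimes w_G
 \qquad(G\in\cG).
\]
Then $\norm{T_G}\le2k$. Since
$\varphi_G(x)\ge k^{1/p}\min_{j\in G}a_j\ge\frac12(\sum_{j\in G}a_j^p)^{1/p}$,
it follows from \eqref{eq:lpw} that
\begin{equation}\label{eq:big1}
 \Norm{\sum_GT_G}\ge\frac14\Bigl(\frac K2-2k\Bigr).
\end{equation}
By Lemma~\ref{lem:flat} and \eqref{eq:flw}, the rows have $\cR$-bound at most
$1$ if $m$ is large enough.

The main point is that the $\cR$-bound of the columns is a small multiple of
$K$. Take finitely many non-zero columns $T_{G(i)}D_{n(i)}$ and vectors $x_i$,
and put
\[
 z=\sum_ir_ix_i,\qquad y=\sum_ir_iD_{n(i)}x_i,\qquad\xi_j=\psi_j(y),\qquad
 \sigma_j=\norm{\xi_j}_{L_2}.
\]
As the $\psi_j$ are disjointly supported, the scalar sums $\xi_j$ involve
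disjoint sets of Rademacher functions, and
\[
 \sum_ir_iT_{G(i)}D_{n(i)}x_i=\sum_GT_Gy
 =k^{-1/p'}\sum_G\Bigl(\sum_{j\in G}\xi_j\Bigr)w_G.
\]
We apply \eqref{eq:lpw}, Khintchine's inequality, \eqref{eq:holder},
Khintchine's inequality again, and the definition of $K$. This gives
\begin{align*}
 \Norm{\sum_GT_Gy}_{L_p}
 &\le c\,k^{-1/p'}\Bigl(\sum_G\Bigl(\sum_{j\in G}\sigma_j^2\Bigr)^{p/2}
 \Bigr)^{1/p}
 \le c\,k^{-\theta(p')}\Bigl(\sum_j\sigma_j^p\Bigr)^{1/p}\\
 &\le c\,k^{-\theta(p')}\Bigl(\IE\sum_j\abs{\psi_j(y)}^p\Bigr)^{1/p}
 \le c\,k^{-\theta(p')}K\norm{y}_{L_p}.
\end{align*}
By \eqref{eq:diag}, $\norm{y}_{L_2}\le\norm{z}_{L_2}$. So Kahane's inequality
shows that the columns have $\cR$-bound at most $c\,k^{-\theta(p')}K$. Together
with \eqref{eq:uniform} and \eqref{eq:big1} we obtain
\[
 \frac K8-\frac k2\le C\bigl(2k+1+c\,k^{-\theta(p')}K\bigr).
\]
Choose $k$, depending only on $C$ and $p$, with $Cc\,k^{-\theta(p')}\le1/16$.
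The last term can then be absorbed on the left. So $K$ is bounded in terms of
$C$ and $p$, which proves \eqref{eq:lower}.

We apply \eqref{eq:lower} to the functionals $w_{\gamma,l}^*$. By duality,
$\norm{\sum_l\beta_lw_{\gamma,l}^*}\le C_1\norm{\beta}_{p'}$. With H\"older's
inequality, \eqref{eq:flatblocks} and \eqref{eq:holder} we find
\begin{equation}\label{eq:wstar}
 \Bigl(\sum_\gamma\abs{w_\gamma^*(x)}^p\Bigr)^{1/p}\le C_1\norm{x},\qquad
 \fl(w_\gamma^*)\le C_1m^{-\theta(p')}.
\end{equation}

\smallskip
\emph{Step 4: an upper $\ell_p$-estimate.} We show that there is a constant
$C_2$ such that
\begin{equation}\label{eq:upper}
 \Norm{\sum_{j=1}^Na_ju_j}\le C_2\norm{a}_p\qquad(a\in\IC^N)
\end{equation}
whenever $u_1,\dots,u_N$ are unit vectors whose supports are distinct
singletons in $[n_0,\infty)$. Fix such vectors and let $K$ be the best constant
for them. It is attained at some $a$ with $\norm{a}_p=1$ and $a_j\ge0$. Let
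$k\in\IN$ and let $\cG$ be given by Lemma~\ref{lem:group}. If $\cG$ is empty,
then $K\le2k$. Otherwise take $\Gamma=\cG$ and put
\[
 v_G=k^{-1/p}\sum_{j\in G}u_j,\qquad T_G=w_G^*\otimes v_G,\qquad
 b_G=k^{1/p}\max_{j\in G}a_j\qquad(G\in\cG).
\]
Then $\norm{T_G}\le C_1k$ and $\norm{b}_p\le2$. The vector $\sum_Gb_Gw_G$ has
norm at most $4$ and is mapped by $\sum_GT_G$ to $\sum_Gb_Gv_G$. By
\eqref{eq:unc} the latter has norm at least $K-2k$. Thus
\begin{equation}\label{eq:big2}
 \Norm{\sum_GT_G}\ge\frac{K-2k}4.
\end{equation}
By Lemma~\ref{lem:flat} and \eqref{eq:wstar}, the columns have $\cR$-bound at
most $1$ if $m$ is large enough.

The non-zero rows are the operators $R_j=k^{-1/p}w_G^*\otimes u_j$ with
$j\in G\in\cG$. Take finitely many rows $R_{j(i)}$ and vectors $x_i$. Let
$z=\sum_ir_ix_i$, and for $j\in G$ put
\[
 \eta_j=\sum_{i:j(i)=j}r_iw_G^*(x_i),\qquad\sigma_j=\norm{\eta_j}_{L_2}.
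\]
Then $\sum_ir_iR_{j(i)}x_i=k^{-1/p}\sum_j\eta_ju_j$ and
\[
 \sum_{j\in G}\sigma_j^2\le\sum_i\abs{w_G^*(x_i)}^2=\norm{w_G^*(z)}_{L_2}^2.
\]
The definition of $K$, Khintchine's inequality, \eqref{eq:holder} and
\eqref{eq:wstar} now give
\begin{align*}
 \Norm{\sum_ir_iR_{j(i)}x_i}_{L_p}
 &\le cK\,k^{-1/p}\Bigl(\sum_G\sum_{j\in G}\sigma_j^p\Bigr)^{1/p}
 \le cK\,k^{-\theta(p)}\Bigl(\sum_G\norm{w_G^*(z)}_{L_2}^p\Bigr)^{1/p}\\
 &\le cK\,k^{-\theta(p)}\Bigl(\IE\sum_G\abs{w_G^*(z)}^p\Bigr)^{1/p}
 \le cC_1K\,k^{-\theta(p)}\norm{z}_{L_p}.
\end{align*}
By Kahane's inequality the rows have $\cR$-bound at most
$cC_1k^{-\theta(p)}K$. Hence \eqref{eq:uniform} and \eqref{eq:big2} yield
\[
 \frac K4-\frac k2\le C\bigl(C_1k+1+cC_1k^{-\theta(p)}K\bigr).
\]
Choosing $k$ with $CcC_1k^{-\theta(p)}\le1/8$, we obtain \eqref{eq:upper}.

\smallskip
\emph{Step 5: conclusion.} By \eqref{eq:lower} and \eqref{eq:upper},
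$\norm{x}$ is equivalent to $(\sum_n\norm{D_nx}^p)^{1/p}$ for $x$ with finite
support in $[n_0,\infty)$. The first $n_0-1$ summands only affect the
constants, so by density the equivalence holds on all of $X$. In particular,
the $e_n$ span a copy of $\ell_p$ which is complemented by
$\sum_ne_n^*\otimes e_n$. Theorem~\ref{thm:lp} forces $p=2$, contrary to the
assumption on the norm. Hence $X$ has a separating decomposition, and
Proposition~\ref{prop:reduction} gives the operator $A$.
\end{proof}

For bases and lattices this gives a complete answer.

\begin{corollary}\label{cor:hilbert}
Let $X$ be a Banach space with an unconditional basis or an order continuous
Banach lattice. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is isomorphic to a Hilbert space.
\item[(ii)] Every almost $\cR$-sectorial operator on $X$ is $\cR$-sectorial.
\item[(iii)] For every invertible almost $\cR$-sectorial operator $A$ on $X$
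with $\widetilde\omega_R(A)=0$, the operator $-A$ has maximal regularity.
\end{enumerate}
\end{corollary}

\begin{proof}
On a Hilbert space bounded sets of operators are $\cR$-bounded, and generators
of analytic semigroups have maximal regularity \cite{Sim64}. So (i) implies
(ii) and (iii). Conversely, assume (ii) or (iii), and let $X$ be
infinite-dimensional. By Proposition~\ref{prop:reduction}, $X$ has no
separating decomposition. Theorem~\ref{thm:main} shows that every unconditional
decomposition of $X$ is an $\ell_2$-sum. If $X$ has an unconditional basis,
this is (i).

Let $X$ be an order continuous Banach lattice and let $(x_n)$ be a normalized
disjoint sequence. The band projections onto the bands generated by the $x_n$,
together with the projection onto their common disjoint complement if it is
non-zero, form an unconditional Schauder decomposition. Hence $(x_n)$ is
equivalent to the unit vector basis of $\ell_2$. An order continuous lattice in
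which every normalized disjoint sequence has this property is lattice
isomorphic to an $L_2$-space \cite[Lemma~1.b.13]{LT79}.
\end{proof}

\begin{remark}
The failure of maximal regularity in our examples comes from the failure of
$\cR$-sectoriality and occurs on UMD-spaces. Outside this class maximal
regularity can fail even for $\cR$-sectorial operators with a bounded
$H^\infty$-calculus \cite{LNVW26}. Unconditionality is used throughout our
proofs, beginning with \eqref{eq:diag}. We do not know whether there is a
Banach space on which all almost $\cR$-sectorial operators are
$\cR$-sectorial, although some sectorial operator is not.
\end{remark}

\end{document}
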